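\documentclass[reqno, 12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{tb}[thm]{Table}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Hypersurfaces with invariant subbundles]{Hypersurfaces in $SU_{2,m}/S(U_2U_m)$ with invariant complex and quaternionic subbundles}
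\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndt and Suh studied the hypersurfaces of $SU_{2,m}/S(U_2U_m)$ whose shape operator preserves the maximal complex subbundle ${\mathcal C}$ and the maximal quaternionic subbundle ${\mathcal Q}$ of the tangent bundle. We give a short proof of their classification by evaluating the Codazzi equation on $(m\times 2)$-matrices. The proof shows that two families of tubes have to be added to their list. We also show that their exceptional case, which they conjectured to be empty, occurs for every $m \geq 3$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A parallel structure on a Riemannian manifold distinguishes subbundles of the tangent bundle of every hypersurface, and one can ask when the shape operator respects them. For a K\"ahler structure this leads to Hopf hypersurfaces. The symmetric space $\bar M = SU_{2,m}/S(U_2U_m)$, $m \geq 2$, carries a K\"ahler structure $J$ as well as a quaternionic K\"ahler structure $\fJ$, so the question can be asked for both at once.

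Let $M$ be a hypersurface in $\bar M$ with unit normal $N$, second fundamental form $h$ and shape operator $A$. The orthogonal complements in $TM$ of $\cC^\perp = \RR JN$ and $\cQ^\perp = \fJ N$ are the maximal complex subbundle $\cC$ and the maximal quaternionic subbundle $\cQ$. The conditions $h(\cC,\cC^\perp) = 0$ and $h(\cQ,\cQ^\perp) = 0$ say that $A$ preserves $\cC$ and $\cQ$. Berndt and Suh investigated them in \cite{BS2}, after treating the compact dual of $\bar M$ in \cite{BS1}.

There are two kinds of standard examples. The first are the tubes around certain totally geodesic submanifolds. The second are the horospheres with singular center, that is, those whose normal satisfies $JN \in \fJ N$ or $JN \perp \fJ N$. In the following theorem the metric has minimal sectional curvature $-4$, and congruence refers to $SU_{2,m}$.

\begin{thm} \label{main}
Let $M$ be a connected hypersurface in $SU_{2,m}/S(U_2U_m)$, $m \geq 2$. Then $h(\cQ,\cQ^\perp) = 0$ implies $h(\cC,\cC^\perp) = 0$. The two conditions hold if and only if $M$ is congruent to an open part of
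\begin{itemize}
\item[(i)] a tube around the totally geodesic $SU_{2,m-1}/S(U_2U_{m-1})$,
\item[(i$'$)] a tube around the totally geodesic $\CC H^m = SU_{1,m}/S(U_1U_m)$,
\item[(ii)] a tube around the totally geodesic $\HH H^n$, where $m = 2n$,
\item[(ii$'$)] a tube around the totally geodesic $Sp_2(\RR)/U_2$, where $m = 2$, or
\item[(iii)] a horosphere with singular center,
\end{itemize}
or else $M$ is exceptional in the following sense:
\begin{itemize}
\item[(iv)] $JN \perp \fJ N$ everywhere and, for a suitable sign of $N$,
$$
A = \sqrt2 \ \text{ on } (\cC \cap \cQ)^\perp, \qquad A = 0 \ \text{ on } J\cQ^\perp .
$$
On $\cH = \cC \cap \cQ \cap J\cQ$ the operator $A$ is not identically equal to $\lambda = 1/\sqrt2$, and the eigenspaces $T_\mu$ of $A|\cH$ satisfy $JT_\mu \subset T_\lambda$ and $\fJ T_\mu \subset T_\lambda$ for all $\mu \neq \lambda$.
\end{itemize}
\end{thm}

This is the main theorem of \cite{BS2} (Theorem 1.2 of the arXiv version), with a correction. The statement given there, and quoted in \cite{LL1,LL2}, omits (i$'$) and (ii$'$). It is false without them: (i$'$) is a counterexample for $m \geq 3$, and (ii$'$) is one for $m = 2$ (Proposition \ref{examples}). The first family is lost when only one root of $\beta^2 - \alpha\beta + 1 = 0$ is retained. The second is lost when an inequality is deduced from an eigenvalue of $A|\cH$, although $\cH = 0$ for $m = 2$. The submanifolds themselves are known as singular orbits of cohomogeneity one actions \cite{BT}, and the tubes (ii$'$) occur in \cite{BS3} as contact hypersurfaces in the noncompact dual of a complex quadric.

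In \cite{BS2} the exceptional case is phrased in terms of the full principal curvature spaces of $M$, and it is conjectured to be empty. Lee and Loo \cite{LL2} excluded it for constant principal curvatures. Our second result recovers the original phrasing on a dense set and disproves the conjecture. It is not needed for Theorem \ref{main}.

\begin{thm} \label{exceptional}
\begin{itemize}
\item[(a)] If $M$ is exceptional, then on an open dense subset of $M$ the principal curvature spaces of $\sqrt2$ and $0$ are exactly $(\cC \cap \cQ)^\perp$ and $J\cQ^\perp$. In particular, $M$ has at least four distinct principal curvatures on a nonempty open set.
\item[(b)] Exceptional hypersurfaces exist if and only if $m \geq 3$.
\end{itemize}
\end{thm}

The proof of Theorem \ref{main} has three steps. One consequence of the Codazzi equation, valid for $\cC$ and $\cQ$ alike, shows that $N$ is singular. Differentiating this fact shows that $A$ vanishes on the kernel of the normal Jacobi operator. Inserting that kernel back into the Codazzi identity makes the identity linear in $A$. This settles almost all of the case $JN \in \fJ N$ and removes the long case analysis of \cite{BS2}. A single lemma on Jacobi fields then recognizes all tubes and horospheres. We need neither root spaces, nor the theorem that quaternionic submanifolds are totally geodesic, nor the classification of totally geodesic submanifolds.

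Several ingredients have precedents. The Codazzi identity is an invariant form of identities in \cite{BS1,BS2}, and the focal map method goes back to Cecil and Ryan \cite{CR}. The first assertion of Theorem \ref{main} is due to Lee and Loo \cite{LL2}, who rely on \cite{BS2} for the classification. They also observed the vanishing of $A$ used in the second step \cite{LL1}. We reprove all of this. The examples in Theorem \ref{exceptional} are analogues of Hopf hypersurfaces in $\CC H^n$ built from Legendrian data at infinity; see \cite{I}, and \cite{CKO} for the borderline Hopf curvature.

Section \ref{curvature} sets up the matrix model, and Section \ref{tubes} deals with tubes and horospheres. Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{exceptional} in Section \ref{exc}. We use only textbook facts about symmetric spaces \cite{H} and Busemann functions \cite{E}.

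\section{Curvature of $SU_{2,m}/S(U_2U_m)$} \label{curvature}

We regard $\bar M$ as the set of negative definite planes $E$ in $\CC^{2,m}$ and put $F = E^\perp$. After reversing the sign of the form on $E$, both $E$ and $F$ are Hermitian vector bundles over $\bar M$, with connections given by orthogonal projection. Then $T\bar M = \Hom(E,F)$, the metric is $\la X,Y \ra = \operatorname{Re}\tr(X^*Y)$, and the Levi Civita connection $\bar\nabla$ is the induced one. The formula $R(X,Y)Z = -[[X,Y],Z]$ for the curvature of a symmetric space becomes
\begin{equation} \label{R}
R(X,Y)Z = (YX^* - XY^*)Z + Z(X^*Y - Y^*X).
\end{equation}
In unitary bases of $E$ and $F$, tangent vectors are complex $(m \times 2)$-matrices. The group $SU_{2,m}$ is transitive on such pairs of bases up to a common phase, and its elements realize parallel translation along geodesics. A complete totally geodesic submanifold is therefore determined up to congruence by the matrices in one of its tangent spaces, or in a parallel translate of one.

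The bundle $\End(E)$ contains the parallel subalgebras $\CC$ and $\HH = \RR \oplus \mathfrak{su}(E)$, and $\End(E) = \HH \oplus i\HH$ orthogonally. We have $JX = iX$, and $\fJ$ consists of the maps $X \mapsto Xu$ with $u \in \mathfrak{su}(E)$. For $\KK \in \{\CC,\HH\}$ we write $\KK X = \{Xq \mid q \in \KK\}$.

For a unit vector $N$ put $S = N^*N$, a Hermitian endomorphism of $E$ with trace $1$. By (\ref{R}) the Jacobi operator $R_N = R(\cdot,N)N$ is
$$
R_NX = 2NX^*N - XS - NN^*X .
$$
We denote by $\kappa$ the nonnegative square root of $-R_N$ on $N^\perp$. The two types of singular vectors look as follows.

We have $JN \perp \fJ N$ if and only if $S = \frac12 I$. In this case $\RR JN \oplus \fJ N = N\mathfrak u(E)$, and $\fJ JN$ consists of the vectors $N\sigma$ with $\sigma$ Hermitian and traceless. The orthogonal complement of $N\End(E)$ is $\cH = \{X \mid N^*X = 0\}$, of dimension $4m-8$.

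We have $JN \in \HH N$ if and only if $N$ has rank one. Indeed, $iN = Nq$ with $q \in \HH$ is impossible for injective $N$. If $N$ has rank one, we choose bases in which its only nonzero entry is a $1$ in position $(1,1)$. Then $S = \diag(1,0)$ and $JN = N\diag(i,-i) \in \fJ N$, and $\HH N$ consists of the matrices supported in the first row. Let $\cP = \fJ N \ominus \RR JN$ be the matrices supported in position $(1,2)$. Let $\cQ_j$ be the matrices with zero first row which are supported in the $j$-th column, so that $(\HH N)^\perp = \cQ_1 \oplus \cQ_2$.

The formula for $R_N$ now gives the following table.

\begin{tb} \label{kappa}
The operator $\kappa$ for a singular unit vector $N$:
\smallskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
type & eigenvalue & eigenspace \\
\hline
$JN \perp \fJ N$ & $\sqrt2$ & $\RR JN \oplus \fJ N$ \\
 & $1/\sqrt2$ & $\cH$ \\
 & $0$ & $\fJ JN$ \\
\hline
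$JN \in \fJ N$ & $2$ & $\RR JN$ \\
 & $1$ & $\cP \oplus \cQ_1$ \\
 & $0$ & $\cQ_2$ \\
\hline
\end{tabular}
\end{center}
\end{tb}

\section{Tubes and horospheres in $SU_{2,m}/S(U_2U_m)$} \label{tubes}

Our sign convention is $AX = -\bar\nabla_XN$. For $p \in M$ we put $c_p(t) = \exp(tN_p)$ and identify the tangent spaces along $c_p$ by parallel translation. Functions of $\kappa$ are extended to the eigenvalue $0$ by continuity.

\begin{lm} \label{focal}
Let $M$ be a connected hypersurface with unit normal field $N$.
\begin{itemize}
\item[(a)] $A = \kappa$ if and only if $M$ is open in a horosphere and $N$ points to its center.
\item[(b)] Let $r > 0$. Suppose that each $T_pM$ is the orthogonal sum of $\kappa$-invariant subspaces $\cT_p$ and $\cN_p$, of dimensions independent of $p$, such that
\begin{equation} \label{tube}
A = \kappa\tanh(r\kappa) \ \text{ on } \cT, \qquad A = \kappa\coth(r\kappa) \ \text{ on } \cN .
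\end{equation}
Then $M$ is open in the tube of radius $r$ around a complete totally geodesic submanifold $W$ with $T_{c_p(r)}W = \cT_p$.
\item[(c)] Conversely, let $W$ be complete and totally geodesic, with tangent spaces invariant under the Jacobi operators of its normal vectors. Then the tube of radius $r$ around $W$, with its inward normal, satisfies (\ref{tube}) with $\cT_p = T_{c_p(r)}W$.
\end{itemize}
\end{lm}

\begin{proof}
Varying $p$ in the direction $X \in T_pM$ gives the Jacobi field
$$
Z_X(t) = \cosh(t\kappa)X - \kappa^{-1}\sinh(t\kappa)AX
$$
along $c_p$, with $Z_X(0) = X$ and $Z_X'(0) = -AX$.

(a) All $Z_X$ are bounded for $t \geq 0$ exactly when $A = \kappa$, and then $|Z_X(t)| \leq |X|$. In that case the geodesics $c_p$ are mutually asymptotic. So $-N$ is the gradient of one Busemann function, which is therefore constant on $M$. Conversely, the distance between asymptotic geodesics is nonincreasing, so the fields $Z_X$ of a horosphere are bounded.

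(b) By (\ref{tube}),
\begin{equation} \label{Z}
Z_X(t) = \frac{\cosh((r-t)\kappa)}{\cosh(r\kappa)}X \quad (X \in \cT), \qquad
Z_X(t) = \frac{\sinh((r-t)\kappa)}{\sinh(r\kappa)}X \quad (X \in \cN).
\end{equation}
Thus the differential of $p \mapsto c_p(r)$ has kernel $\cN_p$ and image $\cT_p$. Locally this map is a submersion onto a submanifold $B$, and $\dot c_p(r)$ is normal to $B$. Since $Z_X'(r) = 0$ for $X \in \cT$, the shape operator of $B$ with respect to $\dot c_p(r)$ is zero.

The map $p \mapsto \dot c_p(r)$ is an immersion, because the geodesic flow is a diffeomorphism. Its target, the unit normal bundle of $B$, has the same dimension as $M$, so the map is open. Hence the vectors $\dot c_p(r)$ span every normal space of $B$, and $B$ is totally geodesic. Its complete extension $W$ is determined by one tangent space. So $W$ is locally independent of $p$, and therefore the same for all $p \in M$. Finally, $p = \exp(-r\dot c_p(r))$ lies on the tube around $W$.

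(c) The fields $Z_X$ of the tube are the Jacobi fields orthogonal to $c_p$ with $Z(r)$ tangent and $Z'(r)$ normal to $W$. These are spanned by the fields (\ref{Z}). Differentiating at $t = 0$ gives (\ref{tube}).
\end{proof}

We now describe the four submanifolds in Theorem \ref{main}. For $m = 2n$ we denote by $\HH^n$ the matrices made of $n$ blocks of size $2 \times 2$, each lying in $\HH$.

\begin{tb} \label{W}
The tangent and normal spaces of $W$ at a base point $o$, and the position of $JN$ and $\fJ N \ominus \RR JN$ for a unit normal vector $N$:
\smallskip
\begin{center}
\small
\begin{tabular}{|l|l|l|l|l|}
\hline
$W$ & $T_oW$ & $\nu_oW$ & $JN$ & $\fJ N \ominus \RR JN$ \\
\hline
$SU_{2,m-1}/S(U_2U_{m-1})$ & first row $0$ & other rows $0$ & normal & normal \\
$\CC H^m$ & first column $0$ & second column $0$ & normal & tangent \\
$\HH H^n$, $m = 2n$ & $\HH^n$ & $i\HH^n$ & tangent & normal \\
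$Sp_2(\RR)/U_2$, $m = 2$ & trace $0$ & $\CC I$ & normal & tangent \\
\hline
\end{tabular}
\end{center}
\end{tb}

The first three are orbits of the standard subgroups $SU_{2,m-1}$, $SU_{1,m}$ and $Sp_{1,n}$. In the fourth, right multiplication by $\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$ turns $T_oW$ into the symmetric matrices, which form the tangent space of the Siegel disc. The normal vectors have rank one in the first two cases and satisfy $N^*N = \frac12 I$ in the last two.

\begin{prop} \label{examples}
All hypersurfaces listed in Theorem \ref{main} satisfy $A\cC \subset \cC$ and $A\cQ \subset \cQ$. The tubes {\rm (i$'$)} for $m \geq 3$, and the tubes {\rm (ii$'$)}, are not carried to any of {\rm (i)}, {\rm (ii)}, {\rm (iii)}, {\rm (iv)} by an isometry of $\bar M$, even locally.
\end{prop}

\begin{proof}
In (iv) the invariance is part of the statement, and in (iii) it follows from Lemma \ref{focal} (a) and Table \ref{kappa}. Each normal space in Table \ref{W} is closed under $(X,Y,Z) \mapsto XY^*Z$. So for $N \in \nu_oW$ the operator $R_N$ preserves $\nu_oW$, hence $T_oW$, and Lemma \ref{focal} (c) applies. The spaces $\RR JN$ and $\fJ N \ominus \RR JN$ each lie in an eigenspace of $\kappa$, and each is tangent or normal to $W$. By (\ref{tube}), $A$ is scalar on each of them. This proves the first assertion.

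Isometries preserve the spectrum of $\kappa$, and hence the type of $N$. For the type $JN \in \fJ N$, the number of principal curvatures in $(0,1)$, counted with multiplicity, is $2m-2$ in (i), $2$ in (i$'$) and $0$ in (iii). For the type $JN \perp \fJ N$ and $m = 2$, the number of principal curvatures greater than $\sqrt2$ is $3$ in (ii), $1$ in (ii$'$) and $0$ in (iii). Case (iv) requires $\cH \neq 0$, that is, $m \geq 3$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{proof}

In view of Proposition \ref{examples}, it remains to classify the connected hypersurfaces $M$ with $A\cQ \subset \cQ$. We write the Codazzi equation as
\begin{equation} \label{codazzi}
(\nabla_XA)Y - (\nabla_YA)X = -R(X,Y)N .
\end{equation}
Let $\KK \in \{\CC,\HH\}$ and $\cD = (\KK N)^\perp$, so that $\cD$ is $\cC$ or $\cQ$. Then $\cD^\perp = TM \ominus \cD$ consists of the vectors $Nu$ with $u \in \KK$ and $u^* = -u$. For such $u$ we denote by $U$ the skew-adjoint map $X \mapsto Xu$. It preserves $\cD$ and $\KK N$.

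\begin{lm} \label{identity}
Assume that $A\cD \subset \cD$.
\begin{itemize}
\item[(a)] $\la (\nabla_XA)Z,Y \ra = 0$ for all $X,Z \in \cD^\perp$ and $Y \in \cD$.
\item[(b)] If $Nu \in \cD^\perp$ and $A(Nu) = \beta Nu$ at some point, then for all $X \in \cD$ at that point
\begin{equation} \label{key}
(2AUA - \beta AU - \beta UA)X + 2NuN^*X + X(Su + uS) \ \perp \ \cD .
\end{equation}
\end{itemize}
\end{lm}

\begin{proof}
Let $u$ be as in (b). Extend it to a skew-Hermitian local section of $\KK$ and write $A(Nu) = Nu'$, so that $u' = \beta u$ at the given point. Since $\KK$ is parallel, $\bar\nabla_X(Nu) \equiv -(AX)u$ modulo $\KK N$, and likewise for $u'$. For $X \in TM$ and $Y \in \cD$ both $Y$ and $AY$ are orthogonal to $\KK N$, and so
\begin{equation} \label{nablaA}
\la (\nabla_XA)(Nu),Y \ra = \la \bar\nabla_X(Nu'),Y \ra - \la \bar\nabla_X(Nu),AY \ra = \la UAX, (A - \beta)Y \ra .
\end{equation}
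If $X \in \cD^\perp$, then $UAX \in \KK N$ and this vanishes. As $\cD^\perp$ is spanned by principal vectors, (a) follows. For $X,Y \in \cD$ we skew-symmetrize (\ref{nablaA}) and use (\ref{codazzi}) to get
$$
\la (2AUA - \beta AU - \beta UA)X,Y \ra = -\la R(X,Y)N,Nu \ra = -\la R(N,Nu)X,Y \ra .
$$
By (\ref{R}) we have $R(N,Nu)X = 2NuN^*X + X(Su + uS)$, which proves (b).
\end{proof}

\begin{prop} \label{singular}
Assume that $A\cQ \subset \cQ$. Then $N$ is singular, of the same type at all points, and $A$ vanishes on the kernel of $\kappa$.
\end{prop}

\begin{proof}
By Lemma \ref{identity} (a) and (\ref{codazzi}), $R(Nu,Nw)N \in \HH N$ for all $u,w \in \mathfrak{su}(E)$. Choose a unitary basis of $E$ with $S = \diag(s_1,s_2)$, and take $u = \left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$ and $w = \left(\begin{smallmatrix} 0 & i \\ i & 0 \end{smallmatrix}\right)$. Then (\ref{R}) gives
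$$
R(Nu,Nw)N = N\bigl((uw - wu)S + wSu - uSw\bigr) = 2(s_2 - s_1)JN .
$$
Hence $S = \frac12 I$ or $JN \in \HH N$. The continuous function $\det S$ takes only the values $\frac14$ and $0$, so the type is constant.

If $S = \frac12 I$, differentiation shows that $N^*AX$ is skew-Hermitian for all $X \in TM$. Thus $AX \perp N\sigma$ for all Hermitian $\sigma$, and so $AX \perp \fJ JN$. If $N$ has rank one, let $e$ be a local unit section of $\ker N$. Differentiating $Ne = 0$ gives $(AX)e \in \im N$, and so $AX \perp \cQ_2$. In both cases the image of the selfadjoint operator $A$ is orthogonal to $\ker\kappa$.
\end{proof}

\begin{lm} \label{constant}
Assume that $N$ is singular, that $AJN = \alpha JN$, and that at each point some $X \in \cC$ satisfies $\la AX,X \ra + \la AJX,JX \ra \neq 0$. Then $\alpha$ is constant.
\end{lm}

\begin{proof}
Put $\xi = JN$. For $Y \in \cC$, equation (\ref{codazzi}) gives
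$$
Y\alpha = \la (\nabla_YA)\xi,\xi \ra = \la (\nabla_\xi A)\xi,Y \ra + \la R(N,\xi)\xi,Y \ra .
$$
The first term vanishes by Lemma \ref{identity} (a). The second vanishes because $R(N,\xi)\xi = -4NS$ is a multiple of $N$. So $\cC$ is integrable wherever $d\alpha \neq 0$. However, $\bar\nabla_X\xi = -JAX$ gives $\la [X,JX],\xi \ra = \la AX,X \ra + \la AJX,JX \ra$ for all sections $X$ of $\cC$. Hence $d\alpha = 0$.
\end{proof}

From now on we assume $A\cQ \subset \cQ$, and we treat the two types of normal vectors in turn.

\subsection{The case $JN \perp \fJ N$}

Here $S = \frac12 I$, $\HH JN \subset \cQ$, and $A = 0$ on $\fJ JN$. Let $Nu \in \fJ N$ be a principal vector with principal curvature $\beta$, scaled so that $u^2 = -I$. For $X = iNu \in \fJ JN$ we have $AX = 0$ and $Xu = 2NuN^*X = -JN$. So (\ref{key}) reads
$$
\beta AJN = 2JN .
$$
Therefore $AJN = \alpha JN$ with $\alpha \neq 0$, and $A = \beta = 2/\alpha$ on all of $\fJ N$. We fix the sign of $N$ by $\alpha > 0$. Lemma \ref{constant}, with $X \in \fJ N$, shows that $\alpha$ and $\beta$ are constant.

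The remaining subbundle $\cH$ is invariant under $A$, $J$ and $\fJ$. On it, (\ref{key}) for $\KK = \HH$ and for $\KK = \CC$ becomes
\begin{eqnarray}
(2A - \beta)U(2A - \beta) & = & (\beta^2 - 2)U \qquad (U \in \fJ), \label{HU} \\
(2A - \alpha)J(2A - \alpha) & = & (\alpha^2 - 2)J . \label{HJ}
\end{eqnarray}

Suppose first that $\beta = \sqrt2$, so that $\alpha = \sqrt2$. With $\lambda = 1/\sqrt2$, these equations say that $J$ and $\fJ$ map the image of $(A - \lambda)|\cH$ into its kernel. If $A = \lambda$ on $\cH$ everywhere, then $A = \kappa$, and (iii) holds by Lemma \ref{focal} (a). Otherwise (iv) holds.

Now let $\beta \neq \sqrt2$, and put $B = (2A - \beta)|\cH$. Choose complex structures $J_1,J_2,J_3 \in \fJ$ with $J_1J_2 = J_3$. By (\ref{HU}), $B$ is invertible, and conjugation by each $J_\nu$ interchanges $B$ and $(\beta^2 - 2)B^{-1}$. Since $J_3 = J_1J_2$, these two operators are equal. Thus
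\begin{equation} \label{B}
B^2 = \beta^2 - 2, \quad \text{and $B$ commutes with $\fJ$.}
\end{equation}

If $\beta < \sqrt2$, then (\ref{B}) forces $\cH = 0$, that is, $m = 2$. Write $\beta = \sqrt2\tanh(\sqrt2 r)$ and $\alpha = \sqrt2\coth(\sqrt2 r)$. Then (\ref{tube}) holds with $\cT = \fJ N \oplus \fJ JN$ and $\cN = \RR JN$. In bases with $N = I/\sqrt2$, the space $\cT$ consists of the traceless matrices. Lemma \ref{focal} (b) and Table \ref{W} give (ii$'$).

If $\beta > \sqrt2$, write $\beta = \sqrt2\coth(\sqrt2 r)$ and $\alpha = \sqrt2\tanh(\sqrt2 r)$. By (\ref{B}), $\cH$ is the sum of two $\fJ$-invariant subspaces $\cH_+$ and $\cH_-$ on which $A$ equals $\frac12(\beta \pm \sqrt{\beta^2 - 2})$. These values are $\lambda\coth(\lambda r)$ and $\lambda\tanh(\lambda r)$. If $X$ and $Y$ lie in the same eigenspace, with eigenvalue $\mu$, then (\ref{HJ}) gives
$$
\bigl((2\mu - \alpha)^2 + 2 - \alpha^2\bigr)\la JX,Y \ra = 0 .
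$$
Since $\alpha^2 < 2$, it follows that $J$ interchanges $\cH_+$ and $\cH_-$. So (\ref{tube}) holds with $\cT = \HH JN \oplus \cH_-$ and $\cN = \fJ N \oplus \cH_+$, where $\cT$ is $\fJ$-invariant and $J\cT$ is its orthogonal complement in $T\bar M$.

In particular $m = 2n$. Let $X_1,\ldots,X_n$ be an orthonormal basis of $\cT$ over $\HH$. Then $\la X_ax,X_b \ra = \operatorname{Re}\tr(x^*X_a^*X_b)$ vanishes for $x \in \mathfrak{su}(E) \oplus i\HH$ and equals $\delta_{ab}$ for $x = I$. Hence $X_a^*X_b = \frac12\delta_{ab}I$. The columns of the matrices $\sqrt2 X_a$ therefore form a unitary basis of $F$, and in this basis $\cT = \HH^n$. Lemma \ref{focal} (b) and Table \ref{W} give (ii).

\subsection{The case $JN \in \fJ N$}

We use the bases from Section \ref{curvature} and write matrices as pairs of columns. Here $S = \diag(1,0)$, $N^*\cQ = 0$, and $A = 0$ on $\cQ_2$. Let $Nu \in \fJ N$ be a principal vector with principal curvature $\beta$, where $u = \left(\begin{smallmatrix} ia & -\bar z \\ z & -ia \end{smallmatrix}\right)$. It is a multiple of $JN$ exactly when $z = 0$. For $X = (0,x) \in \cQ_2$ we have $AX = 0$, $XS = 0$ and $Xu = (zx,-iax)$. So (\ref{key}) reads
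$$
\beta A(zx,0) = (zx,0) .
$$
If $z \neq 0$, this says that $\beta \neq 0$ and $A = 1/\beta$ on $\cQ_1$. Thus all principal vectors in $\fJ N$ other than the multiples of $JN$ have the same principal curvature $\beta$. An orthonormal principal basis of $\fJ N$ either contains $\pm JN$ or has this principal curvature three times. In both cases $AJN = \alpha JN$ for some $\alpha$, and $A = \beta$ on $\cP$.

Next we apply (\ref{key}) to $u = \diag(i,-i)$, whose principal curvature is $\alpha$, and to $X \in \cQ_1$. As $Xu = iX$ and $X(Su + uS) = 2iX$, we obtain $2\beta^{-2} - 2\alpha\beta^{-1} + 2 = 0$. Altogether,
$$
A = \beta + \frac1\beta \ \text{ on } \RR JN, \qquad A = \beta \ \text{ on } \cP, \qquad A = \frac1\beta \ \text{ on } \cQ_1, \qquad A = 0 \ \text{ on } \cQ_2 .
$$
We fix the sign of $N$ by $\beta > 0$. By Lemma \ref{constant}, with $X \in \cP$, the function $\alpha$ is constant, and then so is $\beta$ by continuity. Since $\tanh(r) + \coth(r) = 2\coth(2r)$, Lemma \ref{focal} and Tables \ref{kappa} and \ref{W} give the following:
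\begin{itemize}
\item if $\beta = \coth(r) > 1$, then (\ref{tube}) holds with $\cT = \cQ_1 \oplus \cQ_2$, which is case (i);
\item if $\beta = 1$, then $A = \kappa$, which is case (iii);
\item if $\beta = \tanh(r) < 1$, then (\ref{tube}) holds with $\cT = \cP \oplus \cQ_2$, which is case (i$'$).
\end{itemize}
The proof of Theorem \ref{main} is complete. \qed

\medskip
We also recover the other result of \cite{BS2}: for a horosphere, each of the conditions $A\cC \subset \cC$ and $A\cQ \subset \cQ$ is equivalent to the center being singular. By Propositions \ref{examples} and \ref{singular}, we only have to consider a horosphere with $A\cC \subset \cC$. Since $A = \kappa$, the vector $R_N(iN) = -4iNS$ is then a multiple of $iN$. So the nonzero eigenvalues of $S$ are equal, and $N$ is singular.

\section{The exceptional case} \label{exc}

Throughout this section $\lambda = 1/\sqrt2$.

\begin{proof}[Proof of Theorem \ref{exceptional} (a)]
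The set where a given $\mu \in \{0,\sqrt2\}$ is an eigenvalue of $A|\cH$ is closed. We have to show that it has no interior point. Assume that $p$ is one, and put $D = (A_p - \lambda)|\cH$.

By (iv), $\la Y_1u,Y_2 \ra = 0$ for all $Y_1,Y_2 \in \im D$ and $u \in \mathfrak u(E)$. This means that $Y_1^*Y_2 = Y_2^*Y_1$. If $Y_1$ and $Y_2$ vanish on two different complex lines in $E$, this product vanishes on both lines, and so $Y_1 \perp Y_2$. Hence there is a line $L \subset E$ on which no nonzero element of $\im D$ vanishes. Let $\sigma$ be $1$ on $L$ and $-1$ on $L^\perp$, and put $\Sigma Y = Y\sigma$. Then for some $\varepsilon > 0$,
\begin{equation} \label{growth}
|e^{t\Sigma}Y| \geq \varepsilon e^t|Y| \qquad (Y \in \im D).
\end{equation}

Let $c$ be the curve in $M$ through $p$ which solves $\dot c = N\sigma$, with $\sigma$ parallel along $c$. Since $A(N\sigma) = 0$, both $N$ and $\cH$ are parallel along $c$. For $X,Y \in \cH$ we get, as in (\ref{nablaA}), $\la (\nabla_XA)(N\sigma),Y \ra = \la \Sigma AX,AY \ra$. Also $R(N\sigma,X)N = \lambda^2\Sigma X$ by (\ref{R}). In a parallel frame of $\cH$ along $c$, equation (\ref{codazzi}) therefore gives
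$$
A' = A\Sigma A - \lambda^2\Sigma .
$$
If $X(t)$ solves $X' = -\Sigma AX$ with $X(0) = X_0$, then $((A \mp \lambda)X)' = \pm\lambda\Sigma(A \mp \lambda)X$, so that
$$
(A - \lambda)X(t) = e^{\lambda t\Sigma}DX_0, \qquad (A + \lambda)X(t) = e^{-\lambda t\Sigma}(D + 2\lambda)X_0 .
$$
For each small $t$ we can choose $X_0 \neq 0$ such that $X(t)$ is a $\mu$-eigenvector. Then
\begin{equation} \label{pencil}
(\mu + \lambda)e^{2\lambda t\Sigma}DX_0 = (\mu - \lambda)(D + 2\lambda)X_0 .
\end{equation}
The determinant of this linear system is analytic in $t$, so (\ref{pencil}) has a solution $X_0 \neq 0$ for every real $t$. Here $Y = DX_0 \neq 0$, because $\mu \neq \lambda$. As $D$ is selfadjoint, $|\la X_0,Y \ra| \leq C|Y|^2$ with $C$ depending only on $D$. Taking the inner product of (\ref{pencil}) with $Y$ now bounds $|e^{\lambda t\Sigma}Y|/|Y|$ independently of $t$. This contradicts (\ref{growth}).
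\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptional} (b)]
For $m = 2$ we have $\cH = 0$, so (iv) is impossible. For $m \geq 3$ we construct an envelope of horospheres. Let $e_1,e_2$ and $f_1,\ldots,f_m$ be unitary bases of $E$ and $F$ at a point $o$, and let $q_s : \CC^2 \to \CC^{2,m}$ have the columns
$$
e_1 + \cos(s)f_1 + \sin(s)f_3, \qquad e_2 + f_2 .
$$
The image of $q_s$ is totally isotropic and orthogonal to the image of $\partial_sq_s$. At any point of $\bar M$ the $E$-component $a_s$ of $q_s$ is invertible, because $F$ is definite. So $q_s = a_s + n_sa_s$ with $n_s \in \Hom(E,F)$, and the two properties of $q_s$ become
$$
n_s^*n_s = I, \qquad n_s^*\partial_sn_s = 0 .
$$
Thus $N_s = \lambda n_s$ is a unit vector field of type $JN \perp \fJ N$, and $\dot N = \partial_sN_s$ lies in the corresponding space $\cH$. At $o$ we have $a_s = I$ and $|\dot N|^2 = \frac12$.

The ordinary derivative in $\CC^{2,m}$ of a section $e$ of $E$ is $\bar\nabla_Xe + Xe$, and that of a section $f$ of $F$ is $\bar\nabla_Xf + X^*f$. Since $q_s$ is constant on $\bar M$, we get $\bar\nabla_Xa_s = -X^*n_sa_s$ and $\bar\nabla_Xn_s = n_sX^*n_s - X$. Consequently
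$$
\grad(\lambda\log|\det a_s|) = -N_s, \qquad \bar\nabla_XN_s = -\kappa X \quad (X \perp N_s).
$$

Fix $k \neq 0$ and put $\Phi(x,s) = \lambda\log|\det a_s(x)| + ks^2/2$. At $(o,0)$ we have $\Phi = \partial_s\Phi = 0$ and $\partial_s^2\Phi = k$. So near $o$ the equation $\partial_s\Phi = 0$ defines a function $s(x)$, with $ds = \la \dot N,\cdot \ra/\partial_s^2\Phi$. The function $\Phi(x,s(x))$ has gradient $-N_{s(x)}$. Its zero set is therefore, near $o$, a hypersurface $M$ with unit normal $N_{s(x)}$ and shape operator
$$
AX = \kappa X - \frac{\la X,\dot N \ra}{\partial_s^2\Phi}\,\dot N .
$$
Since $0 \neq \dot N \in \cH$, and since $J\dot N$ and $\fJ\dot N$ are orthogonal to $\dot N$, the hypersurface $M$ is exceptional.
\end{proof}

In these examples the principal curvature of $\dot N$ at $o$ is $\lambda - 1/(2k)$. It equals $0$ or $\sqrt2$ when $k = \pm\lambda$, so the dense subset in Theorem \ref{exceptional} (a) cannot be replaced by all of $M$.

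\end{document}
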